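\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\Mm}{\mathcal M}
\newcommand{\NP}{\textup{(N)}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nm}{N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Heights in metabelian extensions]{Heights and ramification in metabelian extensions of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

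\begin{abstract}
Bombieri and Zannier asked whether the compositum $\Q^{(d)}$ of all number fields of degree at most $d$ has the Northcott property. This amounts to bounding the primes which ramify in the fields generated by elements of bounded height. The classical bound for the logarithm of such a prime is linear in the order of the normal closure of its inertia group. For metabelian extensions of finite exponent, and in particular for $\Q^{(3)}$, we replace this order by a fixed power of its logarithm. We deduce new criteria for the Northcott property of composita of cubic fields and of nilpotent extensions, and we extend a recent result of Kala on dihedral fields. The question for the whole of $\Q^{(3)}$ is not settled.
\end{abstract}

\maketitle

\section{Introduction}

In 2001, Bombieri and Zannier~\cite{BZ} asked which infinite extensions of $\Q$ retain the conclusion of Northcott's theorem for the absolute logarithmic Weil height $h$.

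\begin{itemize}
\item[\NP] A set of algebraic numbers has the Northcott property \NP{} if, for every real $T$, only finitely many of its elements satisfy $h(\alpha)\leq T$.
\end{itemize}

Let $K$ be a number field and let $K^{(d)}$ be the compositum of its extensions of degree at most $d$. They proved that the maximal abelian subextension $K^{(d)}_{\rm ab}$ of $K^{(d)}/K$ has \NP, and asked whether the same is true of $K^{(d)}$, and more generally of every field with uniformly bounded local degrees. By a theorem of Checcoli~\cite{Checcoli}, a Galois extension of $K$ has uniformly bounded local degrees exactly when its group has finite exponent. The answer is unknown already for $\Q^{(3)}$, whose Galois group is metabelian of exponent $6$.

Non-abelian examples with \NP{} come from the criteria of Widmer~\cite{Widmer11,Widmer23}, which rest on Silverman's inequality~\cite{Silverman} between heights and relative discriminants; see also~\cite{CW}. Recently, Man, Technau, Widmer and Yatsyna~\cite{MTWY} proved \NP{} for certain composita of rings of integers with field of fractions $\Q^{(3)}$. Kala~\cite{Kala}, using a finiteness theorem observed by Castillo~\cite{Castillo}, showed that a Galois extension of finite exponent has \NP{} if and only if, for every $T$, only finitely many primes ramify in the fields generated by its elements of height at most $T$. He also gave new examples inside $\Q^{(3)}$ and $\Q^{(4)}$.

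\medskip

The problem is thus to bound ramified primes. Let $F$ be the Galois closure of $K(\alpha)/K$, and suppose that the exponent of $G=\Gal(F/K)$ divides a fixed integer $e$. For a prime $\p$ of $K$ which ramifies in $F$, let $B_\p$ be the subgroup of $G$ generated by the inertia groups above $\p$. The method of Silverman's inequality gives
\begin{equation}\label{eq:classical}
\log \Nm\p\ll_{K,e}(1+h(\alpha))\,\abs{B_\p}
\end{equation}
(see Remark~\ref{r:classical}). If $G$ is abelian, then $B_\p$ has bounded order and \eqref{eq:classical} yields the theorem of Bombieri and Zannier. But if $\p$ ramifies in $r$ independent cubic fields, the order of $B_\p$ may be $2\cdot3^r$, and \eqref{eq:classical} is useless once $r$ exceeds $\log\log\Nm\p$.

We prove that for metabelian $G$ one has
\begin{equation}\label{eq:new}
\log \Nm\p\ll_{K,e}(1+h(\alpha))\,\big(\log\abs{B_\p}\big)^{12}
\end{equation}
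(Theorem~\ref{t:metabelian}). This applies to every element of $\Q^{(3)}$. As a consequence, a compositum of cubic fields has \NP{} as soon as each large prime $p$ is the largest ramified prime of the quadratic resolvent of only $o((\log p)^{1/12})$ independent ones among them (Theorem~\ref{t:cubic}). The range reached by \eqref{eq:classical} is of the order of $\log\log p$. We obtain a similar gain for nilpotent extensions with restricted ramification (Theorem~\ref{t:nilpotent}), and we extend \cite[Proposition~1.2]{Kala} to families of dihedral fields of unbounded density (Theorem~\ref{t:dihedral}).

\medskip

These statements come from Theorem~\ref{t:main}, whose core is a fact of linear algebra. The factor $\abs{B_\p}$ in \eqref{eq:classical} is the cost of a basis made of powers of a generator. We show that an abelian extension of degree $N$ and bounded exponent is spanned by monomials in only $(\log N)^{O(1)}$ simple expressions in the conjugates of $\alpha$, with exponents at most $(\log N)^{O(1)}$. Linear independence is tested at one auxiliary prime. The difficulty is that the valuations of the expressions at this prime may vary widely over a Galois orbit. We absorb this variation, one scale at a time, into piecewise linear convex functions.

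\medskip

Our results fall short of an answer to the question of Bombieri and Zannier: \eqref{eq:new} says nothing when every ramified prime $p$ ramifies in more than $(\log p)^{1/12}$ independent cubic fields. The proof also uses that $B_\p$ has an abelian subgroup of bounded index, so it does not cover all of $\Q^{(d)}$ for $d\geq4$.

\section{Preliminaries}

Throughout the paper $K$ is a number field and $e\geq 2$ is an integer. By a prime we mean a finite prime, and a group is said to be of exponent $e$ if its exponent divides $e$.

\subsection{Heights}
For a place $v$ of a number field $F$, let $\abs{\cdot}_v$ extend the usual archimedean or $p$-adic absolute value of $\Q$, and put $n_v=[F_v:\Q_v]/[F:\Q]$. The product formula reads $\sum_v n_v\log\abs{x}_v=0$ for $x\in F^*$. For a non-zero vector $\mathbf w=(w_1,\dots,w_d)$ over $F$ we set
\[
\|\mathbf w\|_v=\max_j\abs{w_j}_v,\qquad h(\mathbf w)=\sum_v n_v\log\|\mathbf w\|_v,
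\]
and the height $h(x)$ of a number is that of the vector $(1,x)$. Heights are invariant under Galois conjugation, and
\[
h(x-y)\leq h(x)+h(y)+\log2,\qquad h(x/y)\leq h(x)+h(y).
\]
By Northcott's theorem every number field has \NP. For all this see~\cite[Chapter~1]{BG}.

\begin{de}
Let $\gamma_1,\dots,\gamma_t\in F$ and let $d_1,\dots,d_t\geq0$ be integers. The set of monomials
\[
\Mm=\{\gamma_1^{k_1}\cdots\gamma_t^{k_t} : 0\leq k_i\leq d_i\}
\]
is called a \emph{box} of \emph{weight} $\sum_i d_ih(\gamma_i)$.
\end{de}

Every box contains $1$. The set of products of the elements of several boxes is again a box, and the weights add up. If all the entries of $\mathbf w$ lie in $\Mm$, then $\|\mathbf w\|_v\leq\prod_i\max(1,\abs{\gamma_i}_v)^{d_i}$, so $h(\mathbf w)$ is at most the weight of $\Mm$.

\subsection{Ramification}
Let $F/K$ be a finite Galois extension with group $G$ of exponent $e$. A prime $\p\nmid e$ of $K$ is at most tamely ramified in $F$, so its inertia groups are cyclic of order at most $e$. For a normal subgroup $B$ of $G$, let $\Ram(B)$ be the set of primes of $K$ whose inertia groups meet $B$ non-trivially.

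The next lemma is a form of Silverman's inequality~\cite{Silverman} for an arbitrary basis. We include the proof.

\begin{lem}\label{l:silverman}
Let $B$ be a normal subgroup of $G$. If a box of weight $H$ spans $F$ over the fixed field $F^B$, then
\[
\sum_{\p\in\Ram(B),\ \p\nmid e}\log\Nm\p\leq e[K:\Q]\,\big(2H+\log\abs B\big).
\]
\end{lem}

\begin{proof}
Put $d=\abs B$ and choose a basis $\mathbf w=(w_1,\dots,w_d)$ of $F/F^B$ in the box. Then $\Delta=\det(\sigma w_j)_{\sigma\in B,\,j\leq d}$ is non-zero. We have $\abs\Delta_v\leq\prod_{\sigma}\|\sigma\mathbf w\|_v$ at the finite places. By Hadamard's inequality the same holds at the infinite places with an extra factor $d^{d/2}$.

Let $\Pp$ be a prime of $F$ above some $\p\in\Ram(B)$, and let $\tau\neq1$ lie in $B$ and in the inertia group of $\Pp$. Divide each row of the matrix by an entry of maximal $\Pp$-adic absolute value, using the same column for all the rows of a coset $\langle\tau\rangle\sigma$. This is possible because $\tau$ preserves that absolute value. The new rows are $\Pp$-integral, and those of one coset are congruent modulo $\Pp$. In each coset subtract one row from the others. This produces at least $d/2$ rows divisible by $\Pp$. The product formula for $\Delta$ now gives
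\[
0\leq d\,h(\mathbf w)+\frac d2\log d-\frac d2\sum_{\p\in\Ram(B)}\ \sum_{\Pp\mid\p}\frac{\log\Nm\Pp}{[F:\Q]}.
\]
For $\p\nmid e$ the ramification index is at most $e$, so the inner sum is at least $\log\Nm\p/(e[K:\Q])$.
\end{proof}

\begin{remark}\label{r:classical}
Suppose that $F$ is generated over $K$ by the conjugates of $\alpha$. Adjoin conjugates to $F^B$ one at a time, with relative degrees $d_i\geq2$. The resulting basis lies in a box of weight $\sum_i(d_i-1)h(\alpha)\leq\abs B h(\alpha)$. Lemma~\ref{l:silverman} then gives~\eqref{eq:classical}.
\end{remark}

We also need the following standard consequence of Hermite's theorem.

\begin{lem}\label{l:hermite}
Let $S$ be a finite set of primes of $K$. The metabelian extensions of $K$ of exponent $e$ which are unramified outside $S$ all lie in one number field.
\end{lem}

\begin{proof}
An abelian extension of exponent $e$ is a compositum of extensions of degree at most $e$, and only finitely many of these are unramified outside $S$. So the maximal abelian extension $K_1/K$ of exponent $e$ unramified outside $S$ is finite. Now apply the same argument to $K_1$ and the primes above $S$.
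\end{proof}

\subsection{Products of subspaces}
Let $F/k$ be a finite separable extension. For $k$-subspaces $U,V$ of $F$, let $UV$ be the span of the products of their elements. Hou, Leung and Xiang~\cite{HLX} proved the following analogue of Kneser's addition theorem: if $U,V\neq0$ and $E$ is the field $\{x\in F:xUV\subseteq UV\}$, then
\begin{equation}\label{eq:kneser}
\dim UV\geq\dim U+\dim V-\dim E,
\end{equation}
all dimensions being over $k$. As for finite groups, it has the following consequence.

\begin{lem}\label{l:kneser}
If $1\in V$ and $F=k(V)$, then $V^j=F$ for every $j\geq 2[F:k]/\dim V$.
\end{lem}

\begin{proof}
Suppose that $V^{i+1}\neq F$, and let $E$ be its stabilizer as above. Then $E\neq F$, so $V\not\subseteq E$. Thus $VE$ is an $E$-vector space strictly containing $E$, and $\dim VE\geq2\dim E$. Applying \eqref{eq:kneser} to $V^i$ and $VE$ we get
\[
\dim V^{i+1}\geq\dim V^i+\tfrac12\dim VE\geq\dim V^i+\tfrac12\dim V.
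\]
Hence $V^j\neq F$ implies $[F:k]>\frac{j+1}2\dim V$.
\end{proof}

\section{Bases of Small Height}\label{sec:main}

The aim of this section is to prove the following inequality, from which all our other results are derived.

\begin{thm}\label{t:main}
There is a constant $C=C(K,e)$ with the following property. Let $\alpha$ be an algebraic number, let $F$ be the Galois closure of $K(\alpha)/K$, and assume that $G=\Gal(F/K)$ is of exponent $e$. Let $B\neq1$ be a normal subgroup of $G$ which has an abelian subgroup of index $b$. Then
\[
\sum_{\p\in\Ram(B)}\log\Nm\p\leq C\,b\,(1+h(\alpha))\,\big(\log\abs B\big)^{12}.
\]
\end{thm}

Until the proof of the theorem, $A$ is an abelian subgroup of $G$ of order $N$, and $n\geq1$ is an integer with $N\leq2^n$. We write $A$ additively and denote by $f^a$ the image of $f\in F$ under $a\in A$, so that $(f^a)^{a'}=f^{a+a'}$. We fix a prime of $F$ not dividing $e$. Let $v$ be its additive valuation and $q$ the cardinality of its residue field.

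The first two lemmas concern only the group $A$. In the first one, each difference $\sigma$ is detected by a function of its own, and we conclude that a few translates of these functions detect all the differences.

\begin{lem}\label{l:cover}
Let $\Sigma\subseteq A$ and $0<\eta\leq1$. For every $\sigma\in\Sigma$ let $\phi_\sigma$ be a map from $A$ to a metric space such that
\[
\dist\big(\phi_\sigma(a),\phi_\sigma(a+\sigma)\big)\geq1
\]
for at least $\eta N$ elements $a\in A$. Then there are at most $9en^2/\eta$ pairs $(\sigma_i,a_i)\in\Sigma\times A$ such that, whenever $x,y\in A$ and $y-x\in\Sigma$, we have for some $i$
\begin{equation}\label{eq:separates}
\dist\big(\phi_{\sigma_i}(x+a_i),\phi_{\sigma_i}(y+a_i)\big)\geq\frac1{2en}.
\end{equation}
\end{lem}

\begin{proof}
For $\sigma\in\Sigma$ and $\tau\in A$, let $\delta_\sigma(\tau)$ be the proportion of $a\in A$ for which $\phi_\sigma(a)$ and $\phi_\sigma(a+\tau)$ are at distance at least $1/(2en)$. Suppose that $\sigma$ lies in the subgroup generated by $\tau_1,\dots,\tau_{2n}$, and write $\sigma=\sum_i k_i\tau_i$ with $0\leq k_i<e$. This gives a path from $a$ to $a+\sigma$ with fewer than $2en$ steps. If $\phi_\sigma$ moves by at least $1$ between the endpoints, it moves by at least $1/(2en)$ in one of the steps. Counting the possible $a$, we obtain
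\begin{equation}\label{eq:path}
\eta\leq e\sum_{i=1}^{2n}\delta_\sigma(\tau_i).
\end{equation}

Let $\Pi$ be any non-empty set of pairs $(x,y)$ with $y-x\in\Sigma$. Let $\tau_0,\dots,\tau_{2n}$ be the differences $y-x$ of $2n+1$ independent uniformly random elements of $\Pi$. At most $n$ of the $\tau_i$ lie outside the subgroup generated by all the others, because adjoining those elements one at a time yields a strictly increasing chain of subgroups. By symmetry, $\tau_0\in\langle\tau_1,\dots,\tau_{2n}\rangle$ with probability at least $1/2$. Taking expectations in \eqref{eq:path}, we see that the mean of $\delta_{\tau_0}(\tau_1)$ is at least $\eta/(4en)$. Therefore a single pair $(\sigma_i,a_i)$ can be chosen so that \eqref{eq:separates} holds for a proportion at least $\eta/(4en)$ of $\Pi$.

Start from the set of all pairs with $y-x\in\Sigma$, make such a choice, discard the pairs which satisfy \eqref{eq:separates}, and repeat. After $m=\lceil8en^2/\eta\rceil\leq 9en^2/\eta$ steps the number of remaining pairs is at most
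\[
N^2\exp\Big(-\frac{m\eta}{4en}\Big)\leq4^n\exp(-2n)<1.\qedhere
\]
\end{proof}

The second lemma sorts the increments of a real function on $A$ into at most $n$ scales.

\begin{lem}\label{l:scales}
Let $w:A\to\R$, let $s\geq1$, and put $\eta=1/(4en^2s)$. There exist subgroups $0=A_0\subset A_1\subset\dots\subset A_r=A$ with $r\leq n$, real numbers $D_1,\dots,D_r\geq0$, and a set $X\subseteq A$ with $\abs{A\setminus X}\leq N/(2s)$, such that for $1\leq j\leq r$:
\begin{enumerate}[(i)]
\item if $\tau\notin A_{j-1}$, then $\abs{w(a+\tau)-w(a)}\geq D_j$ for at least $\eta N$ elements $a\in A$;
\item if $x,y\in X$ and $y-x\in A_j$, then $\abs{w(x)-w(y)}\leq2enD_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D(\tau)$ be the $\lceil\eta N\rceil$-th largest of the $N$ numbers $\abs{w(a+\tau)-w(a)}$, $a\in A$. At least $\eta N$ of them are $\geq D(\tau)$, and fewer than $\eta N$ are $>D(\tau)$. As long as $A_{j-1}\neq A$, choose $\sigma_j\notin A_{j-1}$ with $D(\sigma_j)$ minimal, and put $A_j=A_{j-1}+\langle\sigma_j\rangle$ and $D_j=D(\sigma_j)$. Then (i) holds, and $D_1\leq\dots\leq D_r$.

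Every $\tau\in A_j$ is a sum of at most $en$ terms taken from $\sigma_1,\dots,\sigma_j$. Hence the inequality
\begin{equation}\label{eq:far}
\abs{w(x+\tau)-w(x)}>enD_j
\end{equation}
holds for at most $en\eta N=N/(4ns)$ elements $x$. Call $x$ exceptional for $j$ if \eqref{eq:far} holds for at least half of the $\tau\in A_j$. There are at most $N/(2ns)$ such elements. Let $X$ consist of the elements which are exceptional for no $j$. If $x,y\in X$ lie in the same coset of $A_j$, then some $z$ in that coset satisfies both $\abs{w(z)-w(x)}\leq enD_j$ and $\abs{w(z)-w(y)}\leq enD_j$. This gives (ii).
\end{proof}

We now attach to an element $f$ a family of monomials whose valuations dominate the variation of $v(f^x)$ over the orbit.

\begin{prop}\label{p:peaks}
Let $f\in F^*$ and $s\geq1$. There exist a set $X\subseteq A$ with $\abs{A\setminus X}\leq N/(2s)$, a box $\Mm\subset F^*$ of weight $\ll_e qn^8s\,h(f)$, elements $U_x\in\Mm$ and real numbers $r_x,c_x$ for $x\in X$, such that
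\begin{equation}\label{eq:peaks}
v(U_x^{\,y})-r_x-c_y\geq q\,\abs{v(f^x)-v(f^y)}\qquad\text{for all }x,y\in X,
\end{equation}
and the left-hand side is zero when $x=y$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:scales} to $w(x)=v(f^x)$, and put
\[
J=6e^2n,\qquad\Lambda=2eqnJ.
\]

Fix an index $j$ with $D=D_j>0$, and let $\theta(u)=\max(-D,\min(u,D))$. For $\sigma\in\Sigma=A\setminus A_{j-1}$ define
\[
w_\sigma(a)=w(a+\sigma)-w(a),\qquad\phi_\sigma(a)=\frac eD\,\theta(w_\sigma(a)).
\]
By Lemma~\ref{l:scales}(i), at least $\eta N/e$ cosets of $\langle\sigma\rangle$ contain a point where $\abs{\phi_\sigma}=e$. The sum of $w_\sigma$ over a coset is zero, so each of these cosets also contains a point where $\phi_\sigma$ vanishes or has the opposite sign. Having at most $e$ elements, it then contains a point $a$ with $\abs{\phi_\sigma(a+\sigma)-\phi_\sigma(a)}\geq1$.

We may therefore apply Lemma~\ref{l:cover} with $\eta/e$ in place of $\eta$. It gives at most $36e^3n^4s$ pairs $(\sigma_i,a_i)$. Put
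\[
u_i(x)=w_{\sigma_i}(x+a_i),\qquad g_i=\frac{f^{a_i}}{f^{a_i+\sigma_i}},
\]
so that $v(g_i^x)=-u_i(x)$ and $h(g_i)\leq2h(f)$. Whenever $y-x\notin A_{j-1}$, there is an $i$ with
\[
\abs{\theta(u_i(x))-\theta(u_i(y))}\geq\frac D{2e^2n}=\frac{3D}J.
\]
In that case one of the points $t_k=kD/J$, $-J\leq k\leq J$, lies between $u_i(x)$ and $u_i(y)$, at distance at least $D/J$ from both. Define
\[
\psi_i(x)=\sum_{k=-J}^J\max\big(u_i(x)-t_k,0\big),\qquad m_i(x)=\#\{k:t_k<u_i(x)\},
\]
and
\[
\beta_i(x,y)=\psi_i(y)-\psi_i(x)-m_i(x)\big(u_i(y)-u_i(x)\big).
\]
This is the gap between a convex function and one of its supporting lines. Explicitly, the index $k$ contributes $\abs{u_i(y)-t_k}$ to $\beta_i(x,y)$ if exactly one of $u_i(x),u_i(y)$ exceeds $t_k$, and contributes zero otherwise. Hence $\beta_i\geq0$, $\beta_i(x,x)=0$, and
\begin{equation}\label{eq:gap}
y-x\notin A_{j-1}\quad\Longrightarrow\quad\beta_i(x,y)\geq D_j/J\ \text{ for some }i.
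\end{equation}

Carry out this construction for every $j$ with $D_j>0$, and from now on let $i$ run over all the indices so obtained. There are at most $36e^3n^5s$ of them. Let $\Mm$ be the box generated by the $g_i$ with exponents at most $\Lambda(2J+1)\ll_e qn^3$. Its weight is $\ll_e qn^8s\,h(f)$. Set
\[
U_x=\prod_ig_i^{\Lambda m_i(x)},\qquad
r_x=\Lambda\sum_i\big(\psi_i(x)-m_i(x)u_i(x)\big),\qquad
c_y=-\Lambda\sum_i\psi_i(y),
\]
where the exponents $\Lambda m_i(x)$ are ordinary integer powers. Since $v(U_x^{\,y})=-\Lambda\sum_im_i(x)u_i(y)$, we have
\[
v(U_x^{\,y})-r_x-c_y=\Lambda\sum_i\beta_i(x,y).
\]
This is non-negative, and zero for $x=y$. For distinct $x,y\in X$, let $j$ be such that $y-x\in A_j\setminus A_{j-1}$. By \eqref{eq:gap}, or trivially if $D_j=0$, the last expression is at least $\Lambda D_j/J=2eqnD_j$. Lemma~\ref{l:scales}(ii) now gives~\eqref{eq:peaks}.
\end{proof}

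\begin{prop}\label{p:half}
There is a box in $F$ of weight $\ll_e qn^{12}(1+h(\alpha))$ whose span over $F^A$ has dimension at least $N/2$.
\end{prop}

\begin{proof}
We may assume that $N>1$. For $z\in F^*$ let $[z]$ be the class of $z$ modulo the subgroup $\{z'\in F^*:v(z'-1)>0\}$. We give the set of classes the discrete metric, with values $0$ and~$1$.

Let $\sigma\in A$ be non-zero. The conjugates of $\alpha$ generate $F$, so one of them, say $\gamma$, is moved by $\sigma$. Put $f_\sigma=\gamma-\gamma^\sigma\neq0$ and $\phi_\sigma(a)=[f_\sigma^{\,a}]$. The sum of the $f_\sigma^{\,a}$ over a coset of $\langle\sigma\rangle$ is zero. As the order of $\sigma$ is a unit at $v$, the terms of this sum cannot all have the same class. Thus each coset contains a point $a$ with $\phi_\sigma(a)\neq\phi_\sigma(a+\sigma)$, and Lemma~\ref{l:cover} applies with $\Sigma=A\setminus\{0\}$ and $\eta=1/e$. It gives elements $f_1,\dots,f_s\in F^*$, each a difference of two conjugates of $\alpha$, such that $s\leq9e^2n^2$ and
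\begin{equation}\label{eq:classes}
x\neq y\quad\Longrightarrow\quad[f_l^x]\neq[f_l^y]\ \text{ for some }l.
\end{equation}

Apply Proposition~\ref{p:peaks} to each $f_l$ with this value of $s$, and denote its output by $X_l$, $\Mm_l$, $U_{l,x}$, $r_{l,x}$, $c_{l,x}$. The set $X=\bigcap_lX_l$ has at least $N/2$ elements. Let $\Mm$ be the product of the boxes $\Mm_l$ and $\{1,f_l,\dots,(f_l)^{q-2}\}$ for $1\leq l\leq s$. Since $h(f_l)\leq2h(\alpha)+\log2$, the weight of $\Mm$ is
\[
\ll_e qn^8s^2(1+h(\alpha))\ll_e qn^{12}(1+h(\alpha)).
\]

Let $R\subset F$ be a set of representatives for the $q-2$ residue classes at $v$ other than $0$ and $1$. For $x,y\in X$ define
\[
M_l(x,y)=U_{l,x}^{\,y}\prod_{\rho\in R}\Big(\frac{f_l^y}{f_l^x}-\rho\Big),\qquad
\epsilon_l(x,y)=v(M_l(x,y))-r_{l,x}-c_{l,y}.
\]
Write $\kappa=\abs{v(f_l^x)-v(f_l^y)}$. Each factor of the product over $R$ has valuation at least $-\kappa$, so \eqref{eq:peaks} gives
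\[
\epsilon_l(x,y)\geq q\kappa-(q-2)\kappa=2\kappa\geq0.
\]
If $\kappa=0$ and $[f_l^x]\neq[f_l^y]$, then one of those factors has positive valuation, and $\epsilon_l(x,y)>0$. So $\epsilon_l(x,y)>0$ whenever $[f_l^x]\neq[f_l^y]$. If $x=y$, all the factors are units and $\epsilon_l(x,x)=0$.

Put $M(x,y)=\prod_lM_l(x,y)$. By \eqref{eq:classes},
\[
v(M(x,y))\geq\sum_lr_{l,x}+\sum_lc_{l,y},
\]
with equality exactly when $x=y$. In the expansion of $\det(M(x,y))_{x,y\in X}$ the diagonal term therefore has strictly smaller valuation than every other term, and the determinant is non-zero.

For fixed $x$, the row $(M(x,y))_{y\in X}$ is a linear combination, with coefficients in $F$, of the vectors $(\mu^y)_{y\in X}$ with $\mu\in\Mm$. Hence $\abs X$ of these vectors are linearly independent over $F$. A linear relation over $F^A$ among the corresponding elements $\mu$ would also hold among the vectors, so these $\abs X$ elements are linearly independent over $F^A$.
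\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $A$ be an abelian subgroup of index $b$ in $B$, and let $n=\lceil\log_2\abs B\rceil$. Choose $v$ above the least rational prime $\ell\nmid e$. Residue degrees in $F/K$ are at most $e$, so $q\leq\ell^{e[K:\Q]}$.

There are at most $n$ conjugates $\gamma_i$ of $\alpha$ which generate $F$ over $F^B$. Multiply the box of Proposition~\ref{p:half} by the boxes $\{1,\gamma_i\}$. We obtain a box $\Mm$ of weight $\ll_{K,e}n^{12}(1+h(\alpha))$. Its span $V$ over $F^B$ contains $1$ and generates $F$. Elements which are linearly independent over $F^A$ are so over $F^B$, and hence
\[
\dim V\geq\frac{\abs A}2=\frac{[F:F^B]}{2b}.
\]
By Lemma~\ref{l:kneser} we have $V^{4b}=F$. In other words, $F$ is spanned over $F^B$ by the product of $4b$ copies of $\Mm$, which is a box of weight $\ll_{K,e}b\,n^{12}(1+h(\alpha))$. Lemma~\ref{l:silverman} gives the required bound for the primes not dividing $e$. Those dividing $e$ contribute at most $[K:\Q]\log e$.
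\end{proof}

\begin{remark}
We have not tried to optimize the exponent $12$, but it cannot be taken smaller than $1$. Indeed, let $\alpha=\sqrt{p_1}+\dots+\sqrt{p_n}$, where $p_i$ is the $i$-th prime, and let $B=G$. Then $\abs B=2^n$ and $h(\alpha)\ll\log n$, whereas $\sum_i\log p_i\gg n\log n$.

The constant must depend on $e$. Let $\ell\neq p$ be primes, let $\alpha=p^{1/\ell}$, and let $B$ be the normal subgroup of order $\ell$. Then $p\in\Ram(B)$ and $\log p=\abs Bh(\alpha)$.
\end{remark}

\section{Metabelian Extensions}

Recall that $B_\p$ denotes the subgroup generated by the inertia groups above $\p$. It is normal, and in a metabelian group it is close to being abelian.

\begin{thm}\label{t:metabelian}
Let $F$ be the Galois closure of $K(\alpha)/K$, and assume that $G=\Gal(F/K)$ is metabelian of exponent $e$. Then every prime $\p$ of $K$ which ramifies in $F$ satisfies
\[
\log\Nm\p\ll_{K,e}(1+h(\alpha))\,\big(\log\abs{B_\p}\big)^{12}.
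\]
\end{thm}

\begin{proof}
We may assume that $\p\nmid e$. The inertia groups above $\p$ have order at most $e$, and they all have the same image in $G/G'$, where $G'$ is the commutator subgroup. So the abelian group $B_\p\cap G'$ has index at most $e$ in $B_\p$. Apply Theorem~\ref{t:main} to $B=B_\p$.
\end{proof}

\begin{coro}\label{c:criterion}
Let $L/K$ be a metabelian Galois extension of finite exponent. Suppose that the subgroups $B_\p\subseteq\Gal(L/K)$ are finite for all but finitely many $\p$, and that
\[
\log\abs{B_\p}=o\big((\log\Nm\p)^{1/12}\big)\qquad\text{as }\Nm\p\to\infty.
\]
Then $L$ has \NP.
\end{coro}

\begin{proof}
The group $B_\p$ maps onto the corresponding group of each finite Galois subextension. By Theorem~\ref{t:metabelian}, the elements of $L$ of height at most $T$ therefore generate an extension which is unramified outside a finite set. We conclude by Lemma~\ref{l:hermite} and Northcott's theorem.
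\end{proof}

\section{Fields with the Northcott Property}

In the applications below a prime may ramify in infinitely many of the fields that generate $L$. For this reason we use Theorems~\ref{t:main} and~\ref{t:metabelian} directly, at a prime which depends on $\alpha$.

\subsection{Composita of cubic fields}
The quadratic resolvent of a non-Galois cubic field is the quadratic subfield of its Galois closure.

\begin{thm}\label{t:cubic}
Let $\mathcal K$ be a set of non-Galois cubic fields. For a prime $p$, consider the fields in $\mathcal K$ whose quadratic resolvent has $p$ as its largest ramified prime, and let $3^{r(p)}$ be the degree of the extension of $\Q^{(2)}$ that they generate. If
\[
r(p)=o\big((\log p)^{1/12}\big)\qquad\text{as }p\to\infty,
\]
then the compositum $L$ of $\Q^{(3)}_{\rm ab}$ and of all the fields in $\mathcal K$ has \NP.
\end{thm}

Here $r(p)$ is at most the number of fields concerned, and it is allowed to be infinite for finitely many $p$.

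\begin{proof}
For a non-trivial quadratic character $\chi$ of $\Gal(\overline\Q/\Q)$, let $P(\chi)$ be its largest ramified prime. The extension $L/\Q$ is Galois, and $\mathcal A=\Gal(L/\Q^{(2)})$ is abelian of exponent $3$. Under conjugation it is the product of its eigenspaces $\mathcal A_\chi$, where $\chi$ runs over the characters of order at most $2$. A cubic field with resolvent $\chi$ corresponds to a character of $\mathcal A_\chi$, and the cyclic cubic fields correspond to characters of $\mathcal A_1$. Hence
\[
r(p)=\sum_{P(\chi)=p}\dim_{\F_3}\mathcal A_\chi.
\]

Let $\alpha\in L$ with $h(\alpha)\leq T$, and let $F$ and $G$ be as in Theorem~\ref{t:main}. Then $G=A\rtimes V$, where $A=\bigoplus_\chi A_\chi$ is the image of $\mathcal A$ and $V$ is any Sylow $2$-subgroup. The group $V$ is elementary abelian. Let $\Xi$ be the set of $\chi\neq1$ with $A_\chi\neq0$. Each $\chi\in\Xi$ factors through $G$, since it describes the action of $G$ on $A_\chi$.

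Suppose that $\Xi$ is non-empty and that $p=\max_{\chi\in\Xi}P(\chi)>3$. An inertia group above $p$ has even order. Let $\tau$ be its element of order $2$, and choose $V$ containing $\tau$. The group
\[
B=\Big(\bigoplus_{\chi(\tau)=-1}A_\chi\Big)\rtimes\langle\tau\rangle
\]
is normal in $G$ and has an abelian subgroup of index $2$. Every $\chi\in\Xi$ with $\chi(\tau)=-1$ is ramified at $p$, and so has $P(\chi)=p$. Thus $\abs B\leq2\cdot3^{r(p)}$, and Theorem~\ref{t:main} gives
\[
\log p\ll(1+T)(1+r(p))^{12}.
\]
By hypothesis, $p$ is bounded in terms of $T$ and $\mathcal K$.

It follows that $\Xi$ lies in a finite set of characters independent of $\alpha$. Let $K_0$ be the number field that they cut out. The group $\Gal(FK_0/K_0)$ embeds in the centralizer of $A$ in $G$, which is the direct product of $A$ and a subgroup of $V$. So $\alpha$ lies in $(K_0)^{(3)}_{\rm ab}$, and this field has \NP{} by~\cite[Theorem~1]{BZ}.
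\end{proof}

\subsection{Nilpotent extensions with restricted ramification}
For a set $P$ of primes of $K$, let $\pi_P(x)$ be the number of its elements of norm at most $x$.

\begin{thm}\label{t:nilpotent}
Let $c\geq2$, and let $P$ be a set of primes of $K$ with
\[
\pi_P(x)=o\big((\log x)^{1/(12(c-1))}\big)\qquad\text{as }x\to\infty.
\]
Let $L$ be the compositum of all the Galois extensions of $K$ which are unramified outside $P$ and whose group is metabelian, nilpotent of class at most $c$, and of exponent $e$. Then $L$ has~\NP.
\end{thm}

\begin{proof}
Let $\alpha\in L$ with $h(\alpha)\leq T$, and let $F$ and $G$ be as before. Suppose that exactly $m\geq1$ primes not dividing $e$ ramify in $F$, and let $\p$ be one of largest norm. The quotient of $G/G'$ by the $m$ corresponding cyclic inertia groups has bounded order, by Lemma~\ref{l:hermite}. So $G/G'$ is generated by $\ll_{K,e}m$ elements.

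Put $B_0=B_\p$ and $B_{i+1}=[B_i,G]$, so that $B_c=1$. The group $B_0/B_1$ is cyclic, and the commutator induces a surjection
\[
B_i/B_{i+1}\otimes G/G'\longrightarrow B_{i+1}/B_{i+2}.
\]
Hence $\log\abs{B_\p}\ll_{K,e,c}m^{c-1}$. Since $m\leq\pi_P(\Nm\p)$, Theorem~\ref{t:metabelian} gives
\[
\log\Nm\p\ll_{K,e,c}(1+T)\,\pi_P(\Nm\p)^{12(c-1)}.
\]
So $\Nm\p$ is bounded, and we conclude by Lemma~\ref{l:hermite} and Northcott's theorem.
\end{proof}

\begin{remark}
For $c=2$ the metabelian condition is automatic. Over $\Q$, the theorem then applies as soon as the $m$-th prime of $P$ exceeds $\exp(m^{13})$. With \eqref{eq:classical} in place of Theorem~\ref{t:metabelian}, the same argument would need the primes of $P$ to grow doubly exponentially.
\end{remark}

\subsection{Dihedral extensions of degree eight}
Let $\mathcal E$ be a set of pairs $\{p,p'\}$ of distinct odd primes. Let $L_{\mathcal E}$ be the compositum of $\Q^{(2)}$ and of all the dihedral extensions of $\Q$ of degree $8$ whose maximal abelian subfield is $\Q(\sqrt p,\sqrt{p'})$ for some $\{p,p'\}\in\mathcal E$. Kala~\cite[Proposition~1.2]{Kala} proved that $L_{\mathcal E}$ has \NP{} if every set of $m$ primes contains at most $m$ pairs of $\mathcal E$.

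\begin{thm}\label{t:dihedral}
Suppose that every set of $m\geq1$ primes contains at most $m(1+\log m)^{1/13}$ pairs of $\mathcal E$. Then $L_{\mathcal E}$ has \NP.
\end{thm}

\begin{proof}
Let $\alpha\in L_{\mathcal E}$ with $h(\alpha)\leq T$, let $F$ and $G$ be as before, and let $S$ be the set of odd primes which ramify in $F$. For $p\in S$ let $d(p)$ be the number of $p'\in S$ with $\{p,p'\}\in\mathcal E$. We claim that
\begin{equation}\label{eq:dihedral}
\abs{B_p}\leq4\cdot2^{d(p)}.
\end{equation}

The group $\Gamma=\Gal(L_{\mathcal E}/\Q)$ has exponent $4$ and nilpotency class at most $2$. For an odd prime $p$, let $\chi_p:\Gamma\to\F_2$ be the character of $\Q(\sqrt p)$, and let $\tau_p$ generate an inertia group above $p$. Then $\chi_p(\tau_{p'})=1$ exactly when $p=p'$. On a dihedral field attached to $\{p,p'\}$, a commutator $[x,y]$ acts non-trivially exactly when
\[
\omega_{p,p'}(x,y)=\chi_p(x)\chi_{p'}(y)+\chi_{p'}(x)\chi_p(y)
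\]
equals $1$. The commutator subgroup of $\Gamma$ embeds in the product of those of the dihedral groups. So for every character $\lambda:G'\to\F_2$, the form $\lambda([x,y])$ on $\Gamma$ is a finite sum of distinct forms $\omega_{p,p'}$ with $\{p,p'\}\in\mathcal E$.

If $\omega_{p,p'}$ occurs in this sum, then $\lambda([\tau_p,\tau_{p'}])=1$, and hence $p,p'\in S$. Consequently the homomorphism $\Gamma\to G'$ given by $y\mapsto[\tau_p,y]$ vanishes on the common kernel of $d(p)$ of the characters $\chi_{p'}$. Its image is central, has order at most $2^{d(p)}$, and generates $B_p$ together with the image of $\tau_p$. This proves~\eqref{eq:dihedral}.

Let $m=\abs S\geq1$. By hypothesis, at least half of the primes $p\in S$ satisfy $d(p)\leq4(1+\log m)^{1/13}$, and the largest of them is at least $m/2$. For this prime, Theorem~\ref{t:metabelian} and \eqref{eq:dihedral} give
\[
\log(m/2)\leq\log p\ll(1+T)(1+\log m)^{12/13}.
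\]
So $m$ is bounded in terms of $T$. By \eqref{eq:dihedral} and Theorem~\ref{t:metabelian} again, so is every prime of $S$. Lemma~\ref{l:hermite} and Northcott's theorem complete the proof.
\end{proof}

\end{document}
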